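\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cY}{{\cal Y}}

\title{A complete Q-system for the AdS/CFT open spin chain\\
with non-diagonal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $su(2|2)$ open-chain transfer matrix of a string stretched
between a $Y=0$ brane and a rotated $Y_\theta=0$ brane. We show that its
spectrum is governed by a bilinear Q-system with no inhomogeneous term. For
any number of particles and any real momenta, the solutions of this system are
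in one-to-one correspondence with the distinct eigenvalues. For arbitrary
complex momenta they give the characteristic polynomial. It follows that, at
generic momenta, the off-diagonal Bethe ansatz for this model is complete for
chains of every length.
\end{abstract}

\section{Introduction}

Integrability reduces the spectral problem of the planar AdS$_5$/CFT$_4$
correspondence \cite{Maldacena,Review}, up to wrapping corrections, to the
scattering of world-sheet particles with centrally extended $su(2|2)$ symmetry
\cite{Beisert}. On an open string these particles move in an interval and
reflect off D-branes. Their momenta are quantized by the eigenvalues of an
inhomogeneous double-row transfer matrix. To describe the asymptotic spectrum,
one therefore needs all of these eigenvalues.

Bethe equations are known for two $Y=0$ branes \cite{HM,Galleas,BNPS}, and for
a $Y=0$ and a $\bar Y=0$ brane \cite{Tachyon}. Rotating one brane by an angle
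$\theta$ makes its boundary $S$-matrix non-diagonal. Zhang et al.\
\cite{Zhang} treated this $Y_\theta-Y$ system by combining the nested
algebraic Bethe ansatz with an inhomogeneous T-Q equation \cite{Cao}, and
their solution was applied to wrapping corrections in \cite{BN}. Two points
were left open. The unwanted terms were not computed, so the Bethe equations
rest on a pole-cancellation argument. Moreover, completeness was checked only
for $N=1$ and $N=2$ particles, and the counting for larger $N$ assumed that
there are no singular solutions or accidental degeneracies.

For closed rational chains, completeness has been proved by replacing the
Bethe equations with Wronskian relations \cite{MTV,CLV}. Q-systems have also
been formulated for open spin-1/2 chains \cite{BGJN,Nep}, and the inhomogeneous
T-Q equation is known to be complete for such chains \cite{KMN,CYSW}. For the
$su(2|2)$ $S$-matrix, the related results that we know of concern closed
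chains: Q-systems for the Hubbard model \cite{CCMT,EV}, and a separated basis
for its twisted inhomogeneous version \cite{MNV}.

The goal of this paper is to determine the full spectrum of the $Y_\theta-Y$
transfer matrix for every $N$. We replace both sets of Bethe equations of
\cite{Zhang} by the Q-system (\ref{Q1})--(\ref{Q2}), and the five-term
eigenvalue by the two-term formula (\ref{Lambda}). We prove that this system
misses no eigenvalue at any value of the momenta, and that for real momenta it
has no spurious solutions. The precise statement is in section
\ref{sec:result}.

Our strategy is to count the solutions by their weighted degrees, as in
\cite{MTV,CLV}, and to build eigenvectors from the nested coordinate wave
functions of \cite{Beisert,deLeeuw,CY}. We first prove completeness for long
chains, where these vectors are easily seen to be independent. We then remove
sites one at a time. The form of the Q-system is modelled on that of
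\cite{CCMT,EV}; the angle enters through one explicit $2\times2$ matrix.

In section \ref{sec:construction} we recall the transfer matrix and derive
three of its properties. Section \ref{sec:diag} introduces the Q-system and
proves the main result. Section \ref{sec:discussion} lists some open problems.
Appendix \ref{app:generic} analyzes the solutions at generic momenta, and
appendix \ref{app:wave} proves the relations obeyed by the wave function.

\section{Construction of the transfer matrix}\label{sec:construction}

We use the conventions of \cite{Zhang}. Throughout, $g>0$ and $\theta$ are
fixed, and
\begin{equation}
\cc=\cos2\theta\,,\qquad \sss=\sin2\theta\neq0\,.
\end{equation}

\subsection{Parametrization}

A particle is labelled by a point $z$ of the rapidity torus \cite{AF}. The
functions $x^\pm$, $u$, $U=e^{ip/2}$, $\eta$ and $E$ of $z$ obey
\begin{gather}
x^\pm+\frac1{x^\pm}=\frac2g\Big(u\pm\frac i2\Big)\,,\qquad
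U^2=\frac{x^+}{x^-}\,,\qquad \eta^2=iU(x^--x^+)\,,\nonumber\\
E=-\frac{ig}2\Big(x^+-\frac1{x^+}-x^-+\frac1{x^-}\Big)\,.
\end{gather}
The reflection $z\mapsto-z$ sends $(x^\pm,U,\eta)$ to $(-x^\mp,1/U,\eta/U)$.
The crossing $z\mapsto z+\omega_2$ sends $(x^\pm,U)$ to $(1/x^\pm,1/U)$. Near
$z=0$, where $x^\pm\to\infty$ and $U,E\to1$, the function $1/u$ is a local
coordinate. For real $z$, $u$ is real, $|x^\pm|>1$ and $E\ge1$.

The inhomogeneities $z_1,\ldots,z_N$ may be any points with
$x_k^\pm\neq0,\infty$. ``Generic'' means outside a proper analytic subset. We
write $f^\pm=f(u\pm\frac i2)$ and $f^{\pm\pm}=f(u\pm i)$. In relations between
functions of a single variable $x$, the letter $u$ stands for
$\frac g2(x+1/x)$, and $\bar f(x)=f(1/x)$.

\subsection{$S$-matrices}

The one-particle space has bosonic vectors $e_a$ ($a=1,2$) and fermionic
vectors $e_\alpha$ ($\alpha=3,4$). Let $S(z_1,z_2)$ be the graded $S$-matrix
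of \cite{AF2,Zhang}, and let $\check S={\cal P}S$, where ${\cal P}$ is the
graded permutation. Then $\check S$ equals $1$ on symmetric tensors in
$e_1,e_2$, and $-a_3$ on symmetric tensors in $e_3,e_4$. With
$\chi_b=e_1\otimes e_2-e_2\otimes e_1$ and
$\chi_f=e_3\otimes e_4-e_4\otimes e_3$, its remaining entries are
\begin{align}
\check S\,e_a\otimes e_\alpha&=a_5\,e_\alpha\otimes e_a+a_{10}\,e_a\otimes e_\alpha\,,&
\check S\chi_b&=-a_2\chi_b+2a_7\chi_f\,,\nonumber\\
\check S\,e_\alpha\otimes e_a&=a_6\,e_a\otimes e_\alpha+a_9\,e_\alpha\otimes e_a\,,&
\check S\chi_f&=-2a_7\chi_b+a_4\chi_f\,.
\end{align}
Writing $\eta_k=\eta(z_k)$ and
$D=(x_1^+-x_2^+)/[(x_1^-x_2^--1)(x_2^--x_1^+)]$, the coefficients are
\begin{gather}
a_2=-1-2D\,\frac{x_1^-x_2^+-1}{U_2^2}\,,\quad
a_3=\frac{x_2^+-x_1^-}{x_2^--x_1^+}\frac{U_1}{U_2}\,,\quad
a_4=-a_3-2D\,\frac{x_1^+x_2^--1}{U_1U_2}\,,\nonumber\\
a_5=\frac{x_2^--x_1^-}{x_2^--x_1^+}U_1\,,\qquad
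a_6=\frac{x_2^+-x_1^+}{x_2^--x_1^+}\frac1{U_2}\,,\qquad
a_7=\frac{iD\eta_1\eta_2}{U_1U_2^2}\,,\nonumber\\
a_9=\frac{x_1^--x_1^+}{x_2^--x_1^+}\frac{U_1\eta_2}{U_2\eta_1}\,,\qquad
a_{10}=\frac{x_2^--x_2^+}{x_2^--x_1^+}\frac{\eta_1}{\eta_2}\,.
\end{gather}
We normalize $\check s=-\check S/a_3$, so that $\check s$ fixes
$e_4\otimes e_4$.

This matrix obeys the braid relation and has $su(2)\oplus su(2)$ symmetry. It
also intertwines the supercharges \cite{Beisert,AFZ}. We need the four that
annihilate $e_3$ and act by
\begin{equation}
\mathfrak q_ae_4=\eta e_a\,,\quad
\mathfrak q_ae_b=\frac{\eta\,\epsilon_{ab}}{Ux^-}e_3\,,\quad
\mathfrak g_ae_4=-\frac\eta{x^+}e_a\,,\quad
\mathfrak g_ae_b=-\frac{\eta\,\epsilon_{ab}}Ue_3\,.
\end{equation}
On two particles they act as
\begin{equation}\label{coprod}
\mathfrak q_a\otimes1+U_1\Sigma\otimes\mathfrak q_a\,,\qquad
\mathfrak g_a\otimes1+U_1^{-1}\Sigma\otimes\mathfrak g_a\,,\qquad
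\Sigma=\diag(1,1,-1,-1)\,.
\end{equation}
The boundary $S$-matrices are
\begin{equation}
R^R(z)=\diag(U^{-1},-U,1,1)\,,\qquad R^L(z)=O^tR^R(-z)O\,,
\end{equation}
where $O$ acts as
$\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$
on $e_1,e_2$ and fixes $e_3,e_4$.

\subsection{Transfer matrix}

The commuting transfer matrices \cite{Sklyanin,Zhang} are
\begin{equation}\label{transfer}
t(z)=\str_a\big\{R^L_a(z)\,S_{aN}(z,z_N)\cdots S_{a1}(z,z_1)\,R^R_a(z)\,
S_{1a}(z_1,-z)\cdots S_{Na}(z_N,-z)\big\}\,.
\end{equation}
Let $\check s_k$ act on the factors $k$ and $k+1$, and set
\begin{gather}
\cU_N(z)=\check s_N(z,z_N)\cdots\check s_1(z,z_1)\,R^R_1(z)\,
\check s_1(z_1,-z)\cdots\check s_N(z_N,-z)\,,\nonumber\\
\phi(x)=\prod_{k=1}^N(x-x_k^-)(x+x_k^+)\,.
\end{gather}
Then
\begin{equation}
t(z)=e^{iNp}\frac{\phi(-x^-)}{\phi(x^+)}\,\hat t(z)\,,\qquad
\hat t(z)=\tr_{N+1}\big\{(\Sigma R^L(z))_{N+1}\,\cU_N(z)\big\}\,.
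\end{equation}
By the braid relation, $\check s_k(z_k,z_{k+1})$ intertwines $\hat t$ with the
transfer matrix in which $z_k$ and $z_{k+1}$ are exchanged.

The transfer matrix commutes with the $su(2)$ that acts on $e_3,e_4$. We give
$e_4$ level $0$, $e_1$ and $e_2$ level $1$, and $e_3$ level $2$. The subspace
of total level $M$ has dimension $\binom{2N}M$. For $0\le M\le N$, let
$\cH_{N,M}$ be the space of its lowest-weight vectors. These have spin
$(N-M)/2$, and
\begin{equation}\label{dimension}
\dim\cH_{N,M}=\cN(N,M):=\binom{2N}M-\binom{2N}{M-2}\,.
\end{equation}

\subsubsection{Bethe--Yang operators}

Put $\rho_\pm=\cos^2(p/2)\,u^\pm/u$. At the arguments $(z,-z)$ one has
$a_3=1$, $a_9=a_{10}=i\sin(p/2)$, $a_2=2\rho_--1$ and $a_4=2\rho_+-1$. These
values give
$\tr_2\{(\Sigma R^L(z))_2\,\check s(z,-z)\}=-\rho_-R^L(-z)$ for $\theta=0$,
and hence, by rotation, for all $\theta$. Since $\check s(z,z)=1$, the
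operators $Y_k=-\hat t(z_k)/\rho_-(z_k)$ satisfy
\begin{equation}\label{Yang}
Y_N=\cU_{N-1}(z_N)\,R^L_N(-z_N)\,,
\end{equation}
cf.\ \cite{BN}. The other $Y_k$ are obtained by permuting the sites.

\subsubsection{Inserting a singlet}\label{sec:singlet}

Conversely, $\hat t(z)$ can be recovered from a Bethe--Yang operator with the
help of the particle--antiparticle singlet of \cite{Beisert}. For the chain
with inhomogeneities $z_1,\ldots,z_N,z',z$, we have
\begin{equation}
Y_{N+2}=\check s_{N+1}(z,z')\,\cU_N(z)\,\check s_{N+1}(z',-z)\,R^L_{N+2}(-z)\,.
\end{equation}
Let $z'\to z+\omega_2$, so that $\nu=1-x^-(z)x^-(z')\to0$. Define
$\zeta=\pm i$ by $\eta(z)\eta(z+\omega_2)=-2\zeta\sin(p/2)$. The first factor
has a simple pole, with residue proportional to $\chi\chi'^{\,t}$, where
$\chi=\chi_b+\zeta\chi_f$ and $\chi'=\chi_b-\zeta\chi_f$.

At the arguments $(z+\omega_2,-z)$ one has $a_2=2/\rho_+-1$,
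$a_3=\rho_-/\rho_+$, $a_4=(2-\rho_-)/\rho_+$ and
$a_7=-i\zeta\sin(p/2)/\rho_+$. Hence $\check S(z+\omega_2,-z)$ fixes the vector
\begin{equation}
R^R_2(z)\chi=-Ue_1\otimes e_2-U^{-1}e_2\otimes e_1+\zeta\chi_f\,.
\end{equation}
Acting with $\cU_N$ and contracting with $\chi'$ gives
$-U\cU_{11}+U^{-1}\cU_{22}+\cU_{33}+\cU_{44}$, where the indices refer to the
factor $N+1$. This is $-\hat t(z)$ for $\theta=0$. As $\chi$, $\chi'$ and
$\check S$ are invariant under $O$, the same contraction gives $-\hat t(z)$
for every $\theta$.

Therefore $\nu Y_{N+2}$ has a limit, and the nonzero eigenvalues of this limit
at level $M+2$ are those of $\varkappa(z)\hat t(z)$ at level $M$. The function
$\varkappa\not\equiv0$ depends only on $z$.

\subsubsection{Removing a site}

As $z_N\to0$, both $S_{aN}(z,z_N)$ and $S_{Na}(z_N,-z)$ tend to
$\diag(1,1,U,U)$ acting on site $N$. Thus
\begin{equation}\label{remove}
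\hat t_N(z)\;\longrightarrow\;\hat t_{N-1}(z)\otimes\diag(U^{-2},U^{-2},1,1)\,.
\end{equation}

\section{Exact diagonalization of the transfer matrix}\label{sec:diag}

\subsection{The Q-system}\label{sec:Qsystem}

The inhomogeneities enter through
\begin{gather}
Q(u)=\prod_{k=1}^N(u^2-u_k^2)\,,\qquad \lambda(x)=\frac{\phi(x)}{\phi(-x)}\,,\nonumber\\
\mu(x)=Q^-\lambda(x)=\prod_{k=1}^N\Big[u^2-u_k^2+\frac{ig}2E_k\Big(x-\frac1x\Big)
+\frac14-\frac{E_k^2}2\Big]\,.\label{mu}
\end{gather}
The products $\phi(x)\phi(1/x)$, $\phi(-x)\phi(-1/x)$ and $\phi(x)\phi(-1/x)$
equal $Q^+$, $Q^-$ and $\mu$, up to one common constant. In particular
$\mu\bar\mu=Q^+Q^-$, and $F=\mu+\bar\mu$ is an even polynomial in $u$ with
leading term $2u^{2N}$.

Fix $0\le M\le N$, and put $d_1=M$ and $d_2=2N+2-M$. The unknowns are:
\begin{itemize}
\item polynomials $f_m=A_m+uB_m$ of degree $d_m$ ($m=1,2$), where $A_m$ and
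$B_m$ are even in $u$;
\item linear combinations $P_m(x)$ of $x^{d_m},x^{d_m-2},\ldots,x^{-d_m}$.
\end{itemize}
We form the row vectors $r_m=(A_m,B_m)$, write $\langle r,r'\rangle=AB'-A'B$,
and define
\begin{gather}
L(u)=\begin{pmatrix}\cc&\sss/u\\-\sss u&\cc\end{pmatrix},\qquad
W_{mn}=u\,\langle r_n^-,r_m^+L\rangle\,,\nonumber\\
\text{that is,}\qquad
W_{mn}=\sss\,(A_m^+A_n^-+u^2B_m^+B_n^-)+\cc\,u\,(B_m^+A_n^--A_m^+B_n^-)\,.
\end{gather}
The Q-system is
\begin{align}
\langle r_1,r_2\rangle&=Q\,,\label{Q1}\\
W_{mn}+\epsilon_{mn}\,u\,\mu(x)&=P_m(x)P_n(1/x)\,,\qquad m,n=1,2\,.\label{Q2}
\end{align}
It is invariant under adding a constant multiple of $(f_1,P_1)$ to
$(f_2,P_2)$. We take $f_1$ to be monic and $f_2$ to have no term $u^M$, and we
identify $(P_1,P_2)$ with $(-P_1,-P_2)$. To a solution we attach the functions
\begin{equation}\label{Lambdahat}
\Delta(z)=P_1(x^+)P_2(1/x^-)-P_2(x^+)P_1(1/x^-)\,,\qquad
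\hat\Lambda(z)=\frac{\cos^2(p/2)}u\,\frac{\Delta(z)}{\mu(1/x^-)}\,.
\end{equation}

The off-diagonal entries of (\ref{Q2}) imply
\begin{equation}\label{Q3}
W_{21}-W_{12}=uF
\end{equation}
and $P_1\bar P_2-P_2\bar P_1=u(\mu-\bar\mu)$. We call (\ref{Q1}) and
(\ref{Q3}), which involve only $f_1$ and $f_2$, the \emph{reduced system}. Note
that $W_{mn}(-u)=W_{nm}(u)$ and
$\det W=u^2\langle r_1,r_2\rangle^+\langle r_1,r_2\rangle^-$. A reduced
solution therefore satisfies
\begin{equation}\label{factor}
W_{11}W_{22}=(W_{12}+u\mu)(W_{12}+u\bar\mu)\,.
\end{equation}

\subsubsection{Counting the solutions}

Subtract $2\cc u$ times (\ref{Q1}) from (\ref{Q3}). Write
$f_m=k_mu^{d_m}+l_mu^{d_m-1}+\cdots$, and let $q$ be the leading coefficient
of $Q$ and of $F/2$; at present $q=k_1=1$. The highest powers of $u$ give
\begin{equation}\label{top}
(-1)^M(k_1l_2-k_2l_1)=q\,,\qquad (d_2-d_1)\,k_1k_2=-2iq\tan\theta\,.
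\end{equation}
The second equation fixes $k_2\neq0$. There remain $2N+1$ equations for $2N+1$
coefficients.

Give the coefficient of $u^{d_m-n}$ in $f_m$ the weight $n$. The unknowns have
weights $1,\ldots,M$ and $1,\ldots,d_2$, with $d_2-M$ omitted from the second
list. The equations have weights $1,3,\ldots,2N+1$ and $2,4,\ldots,2N$. Their
parts of highest weight vanish precisely when
\begin{equation}
A_1B_2=A_2B_1\,,\qquad
{\rm Wr}(A_1,A_2)+u^2\,{\rm Wr}(B_1,B_2)=(d_2-M)k_2u^{2N+1}\,,
\end{equation}
where Wr is the ordinary Wronskian.

The first of these equations gives $r_m=h_m\cdot(A,B)$, with $h_m$, $A$, $B$
even polynomials. The second then says that
${\rm Wr}(h_1,h_2)(A+iuB)(A-iuB)$ is a monomial. Hence $A+uB$ is a monomial.
So is $h_1$, and $h_2$ is a monomial up to a multiple of $h_1$, as one sees by
comparing orders of vanishing at $u=0$ with degrees. In our normalization, all
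the unknowns therefore vanish.

The parts of highest weight thus have only the trivial common zero. By the
weighted B\'ezout theorem, the left-hand sides define a finite map of degree
\begin{equation}
\frac{(2N+1)!\,(d_2-M)}{M!\;d_2!}=\cN(N,M)\,.
\end{equation}
Consequently, for \emph{all} inhomogeneities the reduced system has exactly
$\cN(N,M)$ solutions counted with multiplicity, and they depend continuously
on the $z_k$.

\subsubsection{A homogeneous T-Q equation}

For a reduced solution we write $W_{11}=\sss Q_1$, where
$Q_1=\prod_{j=1}^M(u^2-v_j^2)$, and we set
\begin{equation}
r^\uparrow=u^+r_1^{++}L^+\,,\qquad r^\downarrow=u^-r_1^{--}(L^-)^{-1}\,,\qquad
\tau=\langle r^\downarrow,r^\uparrow\rangle/\sss\,.
\end{equation}
The polynomial $\tau$ is odd, because $L(-u)=L(u)^{-1}$. It equals
$2\cc u^{2M+1}$ plus lower terms, because $L$ rotates $(A,uB)$ by $2\theta$.
Since $W_{1n}^+=\langle r_n,r^\uparrow\rangle$ and
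$W_{m1}^-=\langle r^\downarrow,r_m\rangle$, Cramer's rule gives
\begin{equation}\label{TQ}
\tau\,r_1=Q_1^-r^\uparrow+Q_1^+r^\downarrow\,,\qquad
\tau\,Q=W_{21}^-Q_1^+-W_{12}^+Q_1^-\,.
\end{equation}

The pair $(Q_1,\tau)$ determines the reduced solution. Indeed, the difference
$e$ of two possible $r_1$ solves the first equation in (\ref{TQ}), which is
linear. Pairing that equation with $e$ shows that
$u\langle e^-,e^+L\rangle/Q_1$ is periodic, hence constant. If $e\ne0$, the
numerator is a nonzero polynomial of degree less than $2M$, which is
impossible. Next, two possible $r_2$ differ by $hr_1$ with $h$ rational.
Equation (\ref{Q3}) gives $h^+=h^-$, so $h=0$ in our normalization.

\subsubsection{Regular solutions}

We call a reduced solution \emph{regular} if the $2M$ roots $\pm v_j$ of $Q_1$
are distinct, no two of them differ by $i$, and none is a root of
$Q^+Q^-(\mu-\bar\mu)^2$. Appendix \ref{app:generic} shows that for generic
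inhomogeneities all solutions are simple and regular.

For a regular solution, (\ref{factor}) shows that $W_{12}+u\mu$ vanishes at
exactly one of the two points $x$ above $v_j$. Call this point $y_j$. Then
(\ref{Q2}) has the unique solution
\begin{equation}
P_1\propto\prod_{j=1}^M\big(x-y_j^2/x\big)\,,\qquad
\bar P_2=(W_{12}+u\mu)/P_1\,,
\end{equation}
with $P_1$ normalized by $P_1\bar P_1=W_{11}$. Since $u(\mu-\bar\mu)\neq0$ at
$\pm y_j$, the functions $P_1$ and $P_2$ have no common zero. Evaluating the
second equation in (\ref{TQ}) at $u=v-\frac i2$ gives
\begin{equation}\label{tauv}
\tau(v-\tfrac i2)=v\,Q_1(v-i)\,\lambda(y)\qquad
\text{for }(v,y)=\pm(v_j,y_j)\,.
\end{equation}
Thus $P_1$ determines $\tau$, and therefore the whole regular solution.

Finally, let $\cY(z)=P_1(x^+)/P_1(x^-)$. By (\ref{Q1}), some nontrivial
combination $\sum_mb_mr_m(u_k)$ vanishes. Evaluating (\ref{Q2}) at the zeros
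$x_k^-$ and $1/x_k^+$ of $\mu$ gives $\sum_mb_mP_m(x_k^\mp)=0$. Hence, for a
regular solution and generic $z_k$,
\begin{gather}
P_m(x_k^+)=\cY(z_k)P_m(x_k^-)\,,\qquad
\Delta(z_k)=-u_k^-\,\mu(1/x_k^-)\,\cY(z_k)\,,\nonumber\\
\hat\Lambda(z_k)=-\rho_-(z_k)\,\cY(z_k)\,.\label{atzk}
\end{gather}

\subsection{Nested Bethe ansatz}

We now attach a common eigenvector of the $Y_k$ to each regular solution.

\subsubsection{The first-level wave function}

Let $G$ be the group of signed permutations of $y=(y_1,\ldots,y_M)$, and put
$v_j=\frac g2(y_j+1/y_j)$. The group is generated by the transpositions
$\pi_1,\ldots,\pi_{M-1}$ and the sign change $\pi_0$ of $y_1$. We write $\pi_M$
for the sign change of $y_M$. On $(\mathbb C^2)^{\otimes M}$ define
\begin{gather}
\cR_{\pi_0}=-\sigma_1^z\,,\qquad
\cR_{\pi_j}=-\frac{(v_j-v_{j+1})\Pi_{j,j+1}+i}{v_j-v_{j+1}+i}\quad(1\le j<M)\,,\nonumber\\
\cR_{w'w}(y)=\cR_{w'}(wy)\,\cR_w(y)\,,
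\end{gather}
where $\Pi$ is the permutation matrix. This definition is consistent by the
Yang--Baxter and reflection equations of the XXX chain.

The one-site amplitudes are $\psi_0=e_4$ and
\begin{align}
\psi_1(y;z)|a\rangle&=\frac{\eta}{y-x^+}\,e_a\,,\nonumber\\
\psi_2(y_1,y_2;z)|ab\rangle&=\frac{ig}2\,
\frac{(1-U^2)(y_1-y_2)\big(1-\frac{x^+x^-}{y_1y_2}\big)}
{(v_1-v_2+i)(y_1-x^+)(y_2-x^+)}\,\epsilon_{ab}\,e_3\,.
\end{align}
The transmission factor is $\kappa(y;z)=-U(y-x^-)/(y-x^+)$.

Given occupation numbers ${\bf m}=(m_1,\ldots,m_N)$ with $m_k\le2$ and total
$M$, cut $\{1,\ldots,M\}$ into consecutive blocks $I_k$ of size $m_k$. Let
$S_{\bf m}\subset G$ be the group of permutations within the blocks, and set
\begin{equation}\label{Psi}
\Phi_{\bf m}(y)=\bigotimes_{k=1}^N\Big[\psi_{m_k}(y_{I_k};z_k)
\prod_{l>k}\prod_{j\in I_l}\kappa(y_j;z_k)\Big]\,,\qquad
\Psi=\sum_{\bf m}\sum_{w\in S_{\bf m}\backslash G}\Phi_{\bf m}(wy)\,\cR_w(y)\,.
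\end{equation}
The terms do not depend on the choice of coset representatives, because
$\psi_2(y_2,y_1)\cR_{\pi_1}=\psi_2(y_1,y_2)$. The map $\Psi$ sends
$(\mathbb C^2)^{\otimes M}$ to the subspace of level $M$.

We indicate the inhomogeneities by subscripts. Appendix \ref{app:wave} proves
that
\begin{align}
\check s_k(z_k,z_{k+1})\,\Psi_{\ldots z_k,z_{k+1}\ldots}&=\Psi_{\ldots z_{k+1},z_k\ldots}\,,\label{exch}\\
R^R_1(z_1)\,\Psi_{-z_1,\ldots}&=\cY(z_1)\,\Psi_{z_1,\ldots}\,,\label{right}\\
R^L_N(-z_N)\,\Psi_{\ldots,z_N}\,\xi&=\Psi_{\ldots,-z_N}\,\xi\,.\label{left}
\end{align}
The first two relations are identities in $y$. The third holds provided that
the vector $\xi$ satisfies, for all $w\in G$,
\begin{equation}\label{onshell}
Z(wy)\,\cR_w\xi=\lambda\big((wy)_M\big)\,\cR_w\xi\,,\qquad
Z=-K^+_M\cR_{\pi_M}\,,\qquad
K^+=\begin{pmatrix}\cc&\sss\\ \sss&-\cc\end{pmatrix}.
\end{equation}
Together with (\ref{Yang}), the three relations then give
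\begin{equation}\label{Yeig}
Y_k\,\Psi\xi=\cY(z_k)\,\Psi\xi\,,\qquad k=1,\ldots,N\,.
\end{equation}

\subsubsection{The second-level transfer matrix}

To find $\xi$, let $R(v)=v-i\Pi$, and consider the open XXX transfer matrix
\begin{equation}
t^{(2)}(u)=u\,\tr_0\big\{K_0^+R_{0M}(u^++v_M)\cdots R_{01}(u^++v_1)\,\sigma_0^z\,
R_{01}(u^+-v_1)\cdots R_{0M}(u^+-v_M)\big\}\,.
\end{equation}
These operators commute, are odd in $u$ by crossing symmetry, and equal
$2\cc u^{2M+1}$ plus lower terms \cite{Sklyanin,Cao}. The operator $\cR_w$
intertwines $t^{(2)}$ with the transfer matrix built from $wy$. Using
$R(0)=-i\Pi$ and $\tr K^+=0$, one finds
\begin{equation}\label{t2Z}
t^{(2)}(v_M-\tfrac i2)=v_M\,Q_1(v_M-i)\,Z(y)\,.
\end{equation}
Since $Z(\pi_My)\cR_{\pi_M}=\cR_{\pi_M}Z(y)^{-1}$, every eigenvalue $\tau$ of
$t^{(2)}$ obeys
\begin{equation}\label{qdet}
\tau(v_j+\tfrac i2)\,\tau(v_j-\tfrac i2)=v_j^2\,Q_1(v_j+i)\,Q_1(v_j-i)\,,
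\qquad j=1,\ldots,M\,.
\end{equation}

The converse follows from the B\'ezout argument of \cite{CYSW}. Suppose that
the $\pm v_j$ are distinct and that no two differ by $i$. Then (\ref{qdet})
consists of $M$ quadratic equations for the $M$ free coefficients of $\tau$.
There is no solution at infinity, since it would give a polynomial in $u^2$ of
degree less than $M$ with $M$ distinct roots. So there are $2^M$ solutions,
depending continuously on the $v_j$. When all $v_j$ and $v_j\pm v_l$ are large,
the normalized operators $t^{(2)}(v_j-\frac i2)$ approach $K_j^+\sigma_j^z$,
which have $2^M$ distinct joint eigenvalues. Hence every solution of
(\ref{qdet}) is an eigenvalue. This holds first for generic $v_j$, and then for
all allowed $v_j$ by taking limits of eigenvectors.

By (\ref{tauv}), the polynomial $\tau$ of a regular solution satisfies
(\ref{qdet}). Let $\xi\neq0$ be a corresponding eigenvector. Then (\ref{t2Z})
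and (\ref{tauv}) give exactly the condition (\ref{onshell}). We call $\Psi\xi$
the Bethe vector of the solution.

\subsection{Completeness}

Let $C(N,M)$ be the following statement: for generic inhomogeneities, the
eigenvalues of $\hat t(z)$ on $\cH_{N,M}$, counted with multiplicity, are the
$\cN(N,M)$ functions $\hat\Lambda(z)$.

\subsubsection{Bethe vectors of long chains}

Suppose that $N\ge2M^2$ and $N>8M$, and that the $z_k$ are generic.

First, the Bethe vectors do not vanish. Choose $M$ consecutive groups of $2M$
sites, and consider the components of $\Psi\xi$ with one boson in each group.
As $k$ runs through a group, the functions
$(y-x_k^+)^{-1}\prod_{l<k}\kappa(y;z_l)$ span all polynomials of degree less
than $2M$, times a common factor that is finite and nonzero at $\pm y_j$. For
the $j$-th group, choose the polynomial that vanishes at all of
$\pm y_1,\ldots,\pm y_M$ except $y_j$. Only the term $w=1$ of (\ref{Psi})
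survives. Hence $\xi$ can be recovered linearly from $\Psi\xi$.

Second, different solutions of levels at most $M$ give different joint
eigenvalues (\ref{Yeig}). On the curve of pairs $(x^+,x^-)$, the function
$P_1(x^+)P_1'(x^-)-P_1'(x^+)P_1(x^-)$ has poles only at the four points where
$u=\infty$, each of order at most $2M$. If it vanishes at all the $z_k$, it
therefore vanishes identically. In that case $P_1/P_1'$ is invariant under
$x\to1/x$ and periodic in $u$, so it is constant, and the two solutions
coincide.

Now use induction on the level $M'\le M$. The Bethe vectors of level $M'$,
together with the $su(2)$ descendants of those of lower levels, are
$\binom{2N}{M'}$ in number and have distinct joint eigenvalues. They therefore
form a basis. The lowering operator annihilates each Bethe vector, because its
joint eigenvalue does not occur at level $M'-2$. Thus the Bethe vectors form a
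basis of $\cH_{N,M}$. They are also eigenvectors of $\hat t(z)$, which commutes
with the $Y_k$.

\subsubsection{Eigenvalues of long chains}

Take $N$ so large that the preceding results also apply to $N+2$ sites at level
$M+2$. Fix generic $z_1,\ldots,z_N$ and $z$, and approach the configuration
$(z_1,\ldots,z_N,z+\omega_2,z)$ through generic ones. We mark the functions of
the longer chain with a tilde. By section \ref{sec:singlet} and (\ref{atzk}),
each nonzero eigenvalue of $\varkappa\hat t(z)$ at level $M$ is a limit of
\begin{equation}\label{limit}
\nu\,\tilde\cY(z)=-\frac{\nu\,\tilde\Delta(z)}{u^-\tilde\mu(1/x^-)}
\end{equation}
along a sequence of solutions. The $\tilde f_m$ are bounded, and so are the
$\tilde P_m$, since their zeros stay away from $0$ and $\infty$. We may
therefore assume that the solutions converge.

The ratio $\tilde\mu(1/x^-)/\nu$ tends to $\mu(1/x^-)$ times a nonzero function
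of $z$. Hence $\tilde\Delta(z)\neq0$ in the limit. Since $\tilde\cY\to\infty$,
equation (\ref{atzk}) gives $\tilde P_m(x^-)=0$. Then (\ref{Q2}) shows that all
the $\tilde W_{mn}$ vanish at $u(z)-\frac i2$. As $\tilde Q(u(z)-i)\neq0$, this
forces $\tilde r_m(u(z))=0$.

Thus $\tilde r_m=hr_m$, with $h=u^2-u(z)^2$. In the limit $\tilde Q=h^2Q$ and
$\tilde\mu=h^+h^-\mu$, so the $r_m$ solve the reduced system for $N$ sites at a
level not exceeding $M$. This solution is regular, and its $P_1$ and $P_2$ have
no common zero. Therefore $\tilde P_m=\Omega P_m$, where $\Omega$ is a Laurent
polynomial with $\Omega\bar\Omega=h^+h^-$. The zeros of $\Omega$ are $\pm x^-$,
together with either $\pm x^+$ or $\pm1/x^+$. The first choice would make
$\tilde\Delta(z)$ vanish. So $\Omega$ depends only on $z$, up to sign, and
(\ref{limit}) tends to $\varkappa'(z)\hat\Lambda(z)$, where $\varkappa'$
depends only on $z$.

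The eigenvalue of $\hat t(z)$ on a Bethe vector is meromorphic and not
identically zero. It therefore equals $(\varkappa'/\varkappa)\hat\Lambda$ for
one fixed solution. For $M=0$ there is only one solution, and comparing
(\ref{atzk}) with (\ref{Yeig}) gives $\varkappa'=\varkappa$ at the generic
point $z_N$. Hence $\varkappa'=\varkappa$ everywhere. For general $M$, setting
$z=z_1,\ldots,z_N$ now identifies the solution as the one from which the vector
was built. This proves $C(N,M)$ for all sufficiently large $N$.

\subsubsection{Chains of any length}

Let $z_N\to0$. By (\ref{remove}) and the Clebsch--Gordan rule, the spectrum on
$\cH_{N,M}$ tends to the union of
\begin{itemize}
\item the spectra on $\cH_{N-1,M}$ and $\cH_{N-1,M-2}$;
\item two copies of the spectrum on $\cH_{N-1,M-1}$, multiplied by $U^{-2}$.
\end{itemize}
Appendix \ref{app:generic} shows that the list of functions $\hat\Lambda$
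decomposes in the same way. Hence $C(N,M)$, $C(N-1,M-1)$ and $C(N-1,M-2)$ imply
$C(N-1,M)$. Induction upward in $M$ and downward in $N$ proves $C(N,M)$ for all
$0\le M\le N$.

Arbitrary inhomogeneities are limits of generic ones. As above, the solutions
converge along a subsequence, and so does the characteristic polynomial. Hence
the spectrum is given by solutions of the Q-system at all values of the $z_k$.

\subsubsection{Absence of spurious solutions}

At special $z_k$, a reduced solution may admit more than one choice of
$(P_1,P_2)$. We show that for real $z_k$ every solution of the Q-system is a
limit of generic solutions, and therefore gives an eigenvalue.

Fix $k_2$ as in (\ref{top}) with $q=1$, and impose on $(f_1,f_2,P_1,P_2)$ only
the equations
\begin{equation}
W_{mn}+W_{nm}=P_m\bar P_n+P_n\bar P_m\,.
\end{equation}
These are $3N+6$ equations for $4N+5$ unknowns. The three equations at $u=0$
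read $\sss A_m(\frac i2)A_n(\frac i2)=(-1)^MP_m(i)P_n(i)$. We replace them by
the two equations $P_m(i)=\pm\sqrt{(-1)^M\sss}\,A_m(\frac i2)$, with the sign
taken from the given solution. The resulting variety has dimension at least
$N$ at that solution.

At a nearby point of this variety, define $Q$ and $\mu$ by (\ref{Q1}) and
(\ref{Q2}). Then $\mu$ is a Laurent polynomial, with
$\mu+\bar\mu=(W_{21}-W_{12})/u$ and $\mu\bar\mu=Q^+Q^-$, so it has $4N$ zeros.
For real $z_k$, the zeros of $\mu$ above the roots of $Q^+$ lie outside the
unit circle, and those above the roots of $Q^-$ lie inside it. This property
persists nearby. Hence $\mu$ is determined by $Q$, and up to a common factor
$q$ the pair has the form (\ref{mu}) for nearby inhomogeneities. Equation
(\ref{top}) gives $q=1$.

The map from our variety to the $N$-dimensional space of polynomials $Q$ thus
has finite fibres near the given solution. Every neighbourhood of that solution
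is therefore mapped onto a neighbourhood of its $Q$, and so contains generic
solutions.

\subsubsection{Distinct solutions give distinct eigenvalues}

Assume $\sum_kE_k\neq0$, which holds for real and for generic $z_k$. Then
$\mu\not\equiv\bar\mu$. Let ${\sf P}(x)$ be the matrix with columns
$(P_1,P_2)^t$ and $(\bar P_1,\bar P_2)^t$, whose determinant is
$u(\mu-\bar\mu)$. For two solutions, possibly of different levels,
${\sf G}={\sf P}'{\sf P}^{-1}$ is a rational function of $u$ with determinant
$1$.

The entries of ${\sf P}(x^+)^t\epsilon\,{\sf P}(1/x^-)$ are $\Delta$ and its
images under $x^+\to1/x^+$ and $x^-\to1/x^-$. If $\Delta=\Delta'$, it follows
that ${\sf G}^+={\sf G}^-$, so ${\sf G}$ is constant. Comparing degrees and
leading coefficients gives $M'=M$, $P_1'=\pm P_1$ and
$P_2'=\pm P_2+{\rm const}\cdot P_1$. By (\ref{Q2}) and (\ref{TQ}), the two
solutions then have the same $(Q_1,\tau)$. Hence they coincide.

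\subsection{Eigenvalues and Bethe equations}\label{sec:result}

Restoring the scalar factor of $t(z)$, we associate with a solution of
(\ref{Q1})--(\ref{Q2}) the function
\begin{equation}\label{Lambda}
\Lambda(z)=e^{iNp}\cos^2\Big(\frac p2\Big)\,\frac{\phi(x^-)}{\phi(x^+)}\;
\frac{P_1(x^+)P_2(1/x^-)-P_2(x^+)P_1(1/x^-)}{u\,Q(u)}\,.
\end{equation}
We have proved the following, for every $N\ge1$, $g>0$ and $\sin2\theta\neq0$.

\begin{enumerate}
\item[(i)] \emph{For arbitrary inhomogeneities, the reduced system (\ref{Q1}),
(\ref{Q3}) has exactly $\cN(N,M)$ solutions counted with multiplicity. Listed
with multiplicity, they extend to solutions of the Q-system whose functions
(\ref{Lambda}) satisfy}
\begin{equation}
\det\big(X-t(z)\big)\Big|_{\cH_{N,M}}=\prod_{n=1}^{\cN(N,M)}\big(X-\Lambda_n(z)\big)\,.
\end{equation}
\item[(ii)] \emph{For all real inhomogeneities, coinciding or not, formula
(\ref{Lambda}) is a bijection between the solutions of the Q-system with
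$0\le M\le N$ and the distinct eigenvalues of $t(z)$, regarded as functions of
$z$. A solution of level $M$ belongs to states of spin $(N-M)/2$.}
\item[(iii)] \emph{For generic inhomogeneities, all solutions are simple and
regular, and they give pairwise distinct eigenvalues.}
\end{enumerate}

The Bethe ansatz of \cite{Zhang} follows. From (\ref{Q2}) and (\ref{TQ}) we
obtain
\begin{equation}\label{old}
\frac{\Delta}{Q}=\frac{\sss}{P_1(x^-)P_1(1/x^+)}
\Big[\tau-\frac{u^-Q_1^+}{\lambda(x^-)}-u^+\lambda(1/x^+)\,Q_1^-\Big]\,.
\end{equation}
Given a regular solution, impose on an even polynomial $Q_2$ of degree at most
$2M$ the $M$ linear conditions
\begin{equation}\label{BAE}
Q_2(v_j+\tfrac i2)=\lambda(y_j)\,Q_2(v_j-\tfrac i2)\,,\qquad j=1,\ldots,M\,.
\end{equation}
By (\ref{tauv}), the polynomial $\tau Q_2-u^-Q_1^+Q_2^{--}-u^+Q_1^-Q_2^{++}$ is
then divisible by $uQ_1^+Q_1^-$. If $Q_2\neq0$, this polynomial has degree
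exactly $2M+1+\deg Q_2$, since $\cc\neq1$. This forces $\deg Q_2=2M$. So
(\ref{BAE}) has a unique monic solution, and it satisfies
\begin{equation}\label{inhom}
\tau\,Q_2=u^-Q_1^+Q_2^{--}+u^+Q_1^-Q_2^{++}+2(\cos2\theta-1)\,u\,Q_1^+Q_1^-\,.
\end{equation}
Substituting (\ref{old}) and (\ref{inhom}) into (\ref{Lambda}) reproduces the
eigenvalue formula of \cite{Zhang}. The two sets of Bethe equations of that
paper are (\ref{BAE}), and (\ref{inhom}) evaluated at the roots of $Q_2$. At
generic momenta, every eigenvalue is therefore of the form proposed there.

\subsection{Degeneracy and multiplicity}

By (i) and (iii), the transfer matrix is diagonalizable for generic
inhomogeneities, and each eigenspace is a single $su(2)$ multiplet. At level
$M$ there are
\begin{equation}
\cN(N,M)=\binom{2N}M-\binom{2N}{M-2}
\end{equation}
distinct eigenvalues, each of degeneracy $N-M+1$. These are the values
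predicted in \cite{Zhang}, where the same multiplicity is written as a
multinomial sum. By (ii), states of different spin never share an eigenvalue at
real momenta.

\subsection{An example}

For $N=M=1$ we may write $f_1=u+iv$, so that $Q_1=u^2-v^2$. Equations
(\ref{top}) and (\ref{Q1}) give
$f_2=-i\tan\theta\,u^3+(v\tan\theta-1)u^2+u_1^2$. The remaining coefficient of
(\ref{Q3}) gives
\begin{equation}
v=\frac{\cos\theta\pm\sqrt{E_1^2+4u_1^2\sin^2\theta}}{2\sin\theta}\,.
\end{equation}
For $g=0.3$, $\theta=0.7$ and $z_1=0.1$, this formula gives $|v|\approx5.643$
and $4.456$. These are the values of $\frac g2(y+1/y)$ for the two roots listed
in Table 1 of \cite{Zhang}.

\section{Discussion}\label{sec:discussion}

We have shown that the Q-system (\ref{Q1})--(\ref{Q2}) gives the entire
spectrum of the $Y_\theta-Y$ transfer matrix for any number of particles. For
real momenta, no admissibility conditions or separate treatment of singular
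roots are needed. Applied to each of the two $su(2|2)$ factors, the result
supplies all the eigenvalues that enter the Bethe--Yang equations for
fundamental particles.

Several questions remain. We have not excluded that two multiplets of the same
spin share an eigenvalue at special real momenta. We have proved that the
vectors $\Psi\xi$ are nonzero only for long chains, although the result for the
eigenvalues holds for all lengths. The diagonal cases $\sin2\theta=0$ are
reached only as limits. Statement (i) also applies when the $z_k$ form
bound-state strings, but we have not determined which solutions then belong to
the bound-state subspace.

The two-term form of (\ref{Lambda}) is familiar from the quantum spectral curve
\cite{QSC}. It would be interesting to obtain the present system as the
large-volume limit of such a curve for the $Y_\theta-Y$ string.

\appendix

\section{Solutions at generic momenta}\label{app:generic}

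We prove by induction on $N$ that all solutions are simple and regular for
generic $z_k$, and we find their limits as $z_N\to0$. The method of sending one
inhomogeneity to infinity is taken from the rational case, see \cite{CLV}.
Since the solutions depend algebraically on the coefficients of $Q$ and $F$, it
suffices to find one configuration with $\cN(N,M)$ distinct regular solutions.
The case $N=0$ is trivial.

Fix generic $z_1,\ldots,z_{N-1}$, and let $\delta=1/u_N\to0$. We use primes for
the shorter chain. The system is bilinear, so we may multiply $Q$ and $\mu$ by
$-\delta^2$ and change the normalization of the $f_m$, without affecting
$\hat\Lambda$. Then $Q\to Q'$ and $\mu\to\mu'$, while $q=-\delta^2$ in
(\ref{top}).

Start from a solution $f_m'$ of level $M'$. Let $\tilde f_m$ range over
polynomials near $f_m'$ with the same degrees and normalization, and make the
ansatz
\begin{equation}
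\begin{array}{lll}
M'=M: & f_1=\tilde f_1\,, & f_2=\tilde f_2+\delta^2(\alpha u+\beta)u^{d_2'+1}\,,\\[2pt]
M'=M-1: & f_1=\tilde f_1+\delta\alpha u^{M'+1}\,, & f_2=\tilde f_2+\delta\beta u^{d_2'+1}\,,\\[2pt]
M'=M-2: & f_1=\tilde f_1+\delta^2(\alpha u+\beta)u^{M'+1}\,, & f_2=\tilde f_2\,.
\end{array}
\end{equation}
At $\delta=0$, the equations other than (\ref{top}) are the reduced system of
the shorter chain, of which $f_m'$ is a simple solution. We divide the two
equations (\ref{top}) by $\delta^2$, except that in the second case we divide
the first of them by $\delta$. At $\delta=0$ they then determine $\alpha$ and
$\beta$ with nonzero Jacobian. The first case has one solution. The second has
two, namely $\alpha=\pm i$ and $\beta=k_2'\alpha$. The third has one, with
$\alpha=-n/(n-1)$, where $n=N-M'\ge2$.

For small $\delta$, the implicit function theorem therefore yields
\begin{equation}
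\cN(N-1,M)+2\,\cN(N-1,M-1)+\cN(N-1,M-2)=\cN(N,M)
\end{equation}
solutions, where $\cN(N-1,N)=0$. They are distinct, since they differ in $f_1'$
or in $\alpha$. Hence they are all the solutions, and they are simple.

The bounded roots $v_j$ and $y_j$ tend to those of the shorter chain, and they
satisfy the regularity conditions by induction. It remains to examine the large
roots.

\paragraph{The case $M'=M-1$.}
Here $Q_1$ has one pair of large roots $\pm v$, with $v\delta\to1$. At $u=v$
the vectors $r_1^\pm$ are nonzero, and $W_{11}=0$ means that
$r_1^+L=\gamma r_1^-$ for some $\gamma$. The vector $(A_1,uB_1)$ is
asymptotically proportional to $(1,\pm i)$, so $\gamma\to e^{\pm2i\theta}\ne1$.
Moreover $W_{12}=-v\gamma Q^-$ and $W_{21}=vQ^+/\gamma$. Equation (\ref{Q3})
thus becomes
\begin{equation}
\big(\phi(y)-\gamma\phi(-y)\big)\big(\phi(1/y)-\gamma\phi(-1/y)\big)=0\,,
\end{equation}
where $y$ is the large point above $v$. Since $\lambda(1/y)\to1$, the first
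factor must vanish. As $\phi(x)$ and $\phi(-x)$ have no common zero, we get
$\lambda(y)=\gamma\neq0,\infty$ and $\lambda(y)\neq\lambda(1/y)$. So the root
is regular, and the corresponding zero of $P_1$ is $y\to\infty$.

\paragraph{The case $M'=M-2$.}
Now $Q_1$ has two roots near $u=t_0/\delta$, where $t_0^2=(n-1)/n$, and two
opposite ones. There $Q^\pm\neq0$. Put $u=t/\delta$, and take $x$ large. The
functions $\delta^{2N}(W_{12}+u\mu)$ and $\delta^{2N}(W_{12}+u\bar\mu)$ both
tend to $\sss k_2't^{2N}(1+\alpha t^2)$, which has a simple zero at $t_0$. By
(\ref{mu}),
\begin{equation}
\frac{\mu}{\bar\mu}=1+\frac{2i\delta}{t}\Big(\sum_{k<N}E_k+\frac{t^2}{t^2-1}\Big)+O(\delta^2)\,.
\end{equation}
At $t_0$ the bracket equals $\sum_{k<N}E_k-n+1$, which is generically nonzero.
The two functions therefore differ by a nonvanishing term of order $\delta^2$.
Each has exactly one zero near $t_0$, and these two zeros are distinct and
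differ by $O(\delta)$ in $u$. By (\ref{factor}), they are the two roots of
$Q_1$. These roots are thus regular. One of the corresponding $y_j$ tends to
$\infty$ and the other to $0$.

\medskip
Finally, (\ref{Q2}) gives
\begin{equation}
\Delta=\frac{P_1(x^+)}{P_1(x^-)}\,(W_{12}+u\mu)\Big|_{x^-}
-\frac{P_1(1/x^-)}{P_1(1/x^+)}\,(W_{12}+u\bar\mu)\Big|_{x^+}\,.
\end{equation}
A root $y_j\to\infty$ multiplies both ratios by $U^{-2}$, and a root $y_j\to0$
multiplies them by $U^2$. Hence $\hat\Lambda\to\hat\Lambda'$ in the first and
third cases, and $\hat\Lambda\to U^{-2}\hat\Lambda'$ in the second.

\section{Relations for the wave function}\label{app:wave}

\subsection{Exchange of two sites}

Group the terms of (\ref{Psi}) according to the signed roots assigned to the
pair of sites $k,k+1$. The factor $\kappa(y;z_k)\kappa(y;z_{k+1})$ is symmetric
in the two sites. It therefore suffices to prove (\ref{exch}) for $N=2$, with
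$G$ replaced by the symmetric group. Call the resulting function $\Psi^0$, and
set
\begin{equation}
{\cal E}=\check s(z_1,z_2)\,\Psi^0_{z_1,z_2}-\Psi^0_{z_2,z_1}\,.
\end{equation}
We show that ${\cal E}=0$ by induction on $M$, the case $M=0$ being trivial. We
use three properties.

(a) By construction, ${\cal E}(\pi_jy)\cR_{\pi_j}={\cal E}(y)$ for $1\le j<M$.
As $\cR_{\pi_j}=-1$ at $y_j=y_{j+1}$, it follows that ${\cal E}$ vanishes
whenever two of the $y_j$ coincide. It also follows that ${\cal E}$ is
determined by its values on the vectors $|1^m2^n\rangle$, with $m+n=M$. By
$su(2)$ invariance we may assume $m\ge n$.

(b) As $y_1\to\infty$, we have $\cR_{\pi_1}\to-\Pi$ and $\kappa\to-U$, and the
explicit amplitudes give $y_1\psi_{l+1}|a\ldots\rangle\to\mathfrak q_a\psi_l$.
Hence $y_1\Psi^0|a\ldots\rangle$ tends to the first supercharge in
(\ref{coprod}) acting on $\Psi^0(y_2,\ldots,y_M)$. In the same way, the limit
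of $\Psi^0|a\ldots\rangle$ as $y_1\to0$ is given by the second supercharge.
Since $\check s$ intertwines the supercharges, both limits vanish for
${\cal E}$ by induction. By (a), the same is true for every $y_j$.

(c) Multiply $\Psi^0$ by $(v_j-v_{j+1}+i)\prod_l(y_l-x_1^+)(y_l-x_2^+)$. For
either order of the sites, the result vanishes at $y_j=x_1^-$,
$y_{j+1}=x_1^+$. (This is a ``wheel condition'' of the kind familiar from
shuffle algebras.) Indeed, $v_j-v_{j+1}+i=0$ at this point, so only terms with
a pole there can contribute. In such a term, either $y_j$ and $y_{j+1}$ occupy
the same site, or $y_j$ occupies the second site and $y_{j+1}$ the first. A
root on the second site carries a factor $y-x^-_{\rm first}$, and a root on the
first site carries a factor $y-x^+_{\rm second}$. These factors remove every
such term except those with both roots on the site of rapidity $z_1$. For
those, the numerator of $\psi_2$ vanishes.

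Now consider
\begin{equation}
{\cal F}=\prod_{j=1}^M(y_j-x_1^+)(y_j-x_2^+)\prod_{j\le m<l}(v_j-v_l+i)\;
{\cal E}\,|1^m2^n\rangle\,.
\end{equation}
The function ${\cal E}|1^m2^n\rangle$ is antisymmetric within each of the two
groups of variables. It has no pole at $v_l-v_j+i=0$ for $j<l$, so it has none
at $v_j-v_l+i=0$ when $j$ and $l$ lie in the same group. Thus ${\cal F}$ is a
Laurent polynomial. Its exponents in $y_1$ lie between $-n$ and $n+1$, and by
(b) the two extreme coefficients vanish. Unless ${\cal F}=0$, it therefore has
at most $2n-1$ nonzero roots in $y_1$. By (a) it has the $m+n-1$ roots
$y_2,\ldots,y_M$. Hence ${\cal F}=0$ if $m>n$.

If $m=n$, the same count applies to every variable. It shows that ${\cal F}$ is
a constant vector times $\prod_{j<l}(y_j-y_l)\prod_jy_j^{1-n}$. Property (c)
with $j=n$ shows that this constant is zero.

\subsection{The right boundary}

We have
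\begin{equation}\label{kappa}
\kappa(y;-z)=\frac1{\kappa(-y;z)}\,,\qquad
\cY(z)=\prod_{j=1}^M\frac1{\kappa(y_j;z)\kappa(-y_j;z)}\,.
\end{equation}
So under $z_1\to-z_1$, each root that does not occupy site 1 contributes its
own factor of $\cY(z_1)$, whatever its sign. It remains to check (\ref{right})
for $N=1$ and $M=1,2$. For $M=1$,
\begin{equation}
\Psi|1\rangle=\frac{2\eta\,y}{y^2-(x^+)^2}\,e_1\,,\qquad
\Psi|2\rangle=\frac{2\eta\,x^+}{y^2-(x^+)^2}\,e_2\,,
\end{equation}
and (\ref{right}) follows at once.

For $M=2$, the cosets are represented by $1$, $\pi_0\pi_1\pi_0$, $\pi_0$ and
$\pi_0\pi_1$. They combine into two differences of terms related by
$(y_1,y_2)\to(-y_2,-y_1)$. This substitution leaves $\psi_2$ unchanged apart
from the factors $y_j-x^+$. The sum is therefore
\begin{equation}
\frac{(1-U^2)\,x^+}{\big(y_1^2-(x^+)^2\big)\big(y_2^2-(x^+)^2\big)}\;e_3
\end{equation}
times a covector that depends on $z$ only through $x^+x^-$. Under $z\to-z$, the
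product $x^+x^-$ is invariant and $(1-U^2)x^+$ is multiplied by $U^{-4}$. This
gives (\ref{right}).

\subsection{The left boundary}

Put $K(y)=\prod_k\kappa(y;z_k)$, so that $K(y)/K(-y)=\lambda(y)$. We rewrite
$\Psi\xi$ as the sum of the terms $\tilde\Phi_{\bf m}(wy)\,\tilde\xi_w$, where
\begin{equation}
\tilde\Phi_{\bf m}(y)=\frac{\Phi_{\bf m}(y)}{\prod_jK(y_j)}\,,\qquad
\tilde\xi_w=\prod_jK\big((wy)_j\big)\,\cR_w\xi\,.
\end{equation}
The explicit amplitudes show that $\psi_m(y_1,\ldots,y_m;z)/\prod_j\kappa(y_j;z)$
equals $\psi_m(-y_m,\ldots,-y_1;-z)$, with the order of the factors
$\mathbb C^2$ reversed. Together with (\ref{kappa}), this identifies
$\tilde\Phi_{\bf m}$ with the function $\Phi$ of the mirror-image chain, which
has inhomogeneities $(-z_N,\ldots,-z_1)$ and roots $(-y_M,\ldots,-y_1)$.

The vectors $\tilde\xi_w$ obey
$\tilde\xi_{\pi_jw}=\cR_{\pi_j}(wy)\tilde\xi_w$ for $1\le j<M$. Condition
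(\ref{onshell}) says precisely that $\tilde\xi_{\pi_Mw}=-K_M^+\tilde\xi_w$.
These are the mirror images of the relations that define $\cR_w\xi$, with
$\sigma^z$ rotated into $K^+=O^t\sigma^zO$.

We may therefore apply (\ref{right}) to the mirror-image chain, rotated by $O$.
It shows that $R^L_N(-z_N)$ maps $\Psi\xi$ to $\cY(z_N)$ times the same sum
with $z_N\to-z_N$ and with $\tilde\xi_w$ unchanged. By (\ref{kappa}),
$\cY(z_N)\tilde\xi_w$ is exactly the vector $\tilde\xi_w$ of the chain with
$z_N\to-z_N$. This proves (\ref{left}).

\end{document}
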